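\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
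\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Factorization for $U/K$-systems]{Factorization of Finite Energy Solutions of the $U/K$-Systems and Mirkovi\'c--Vilonen Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Loop group, dressing action, $U/K$-system, $N$-wave equation, affine Grassmannian, canonical basis}

\begin{abstract}
Uhlenbeck factored every harmonic two-sphere in $\mathrm U(n)$ into unitons. We prove a counterpart for the hyperbolic $U/K$-system of an arbitrary symmetric space of compact type. Every solution of finite energy is a convergent product of rational dressing transformations applied to a solution without eigenvalues. After a normalization the factorization is unique, and its parameters are free points of affine Grassmannians, subject to a Blaschke condition. The energies of the waves at infinity are the edges of a polytope, to which each factor contributes a Minkowski summand. For the $N$-wave equations of all compact semisimple groups, and for symmetric spaces of maximal rank, we deduce the law by which the waves exchange solitons: generically it is Lusztig's piecewise linear transition map for the canonical basis.
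\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three goals:
\begin{itemize}
\item to factor every finite energy solution of a $U/K$-system into rational dressing transformations and a solution without eigenvalues, and to find the parameters of this factorization;
\item to compute how much energy each factor contributes to each wave;
\item to determine how the waves exchange solitons when they interact.
\end{itemize}

Rational loops act by dressing on the solutions of two families of equations attached to a compact symmetric space. For the elliptic family, the harmonic maps, factorization of loops leads to a description of all solutions of finite energy on the plane. Uhlenbeck \cite{Uh} wrote each harmonic sphere in $\mathrm U(n)$ as a product of unitons, Valli \cite{Va} computed the energy of the factors, and Burstall--Guest \cite{BG} sorted the solutions, for any group, by the Bruhat cells of the loop group.

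The hyperbolic family consists of Terng's $U/K$-systems \cite{Te}. These include the $N$-wave equations and the Gauss--Codazzi equations of many classes of submanifolds. Donaldson, Fox and Goertsches \cite{DFG} found generators for several of the loop groups that act on these systems; for later generating theorems see \cite{Go,WGW}. They point out in their Section 7 that the elliptic description of the moduli space has no known hyperbolic counterpart. Generators produce many solutions, but they do not say which part of a given solution is due to dressing, or what that part looks like at infinity.

We answer these two questions. The only hypothesis is that the solution is square integrable on one regular line. Such a solution may have infinitely many eigenvalues, of any multiplicity. Theorem \ref{thm:main} gives a bijection
\[
\{\text{solutions of finite energy}\}\;\longleftrightarrow\;\{\text{those without eigenvalues}\}\times\cB .
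\]
An element of $\cB$ assigns to each $z$ in the right half-plane a point $\Lambda_z$ of a semi-infinite orbit in the affine Grassmannian, subject to a Blaschke condition. The solution $v$ corresponding to $(v_0,\Lambda)$ is a uniform limit of rational dressings of $v_0$. The energies of the waves of $v$ at infinity are the edge lengths of a convex polytope $\Pi(v)$, and the role of Valli's formula is played by the Minkowski sum
\[
\Pi(v)=\Pi(v_0)+\sum_z 2\Re z\,\Pol(\Lambda_z),
\]
in which $\Pol(\Lambda_z)$ is the moment polytope of $\Lambda_z$.

When there is one scalar wave for each positive root of the group, we show that the edges of $\Pol(\Lambda_z)$ count the solitons with eigenvalue $z$ in the incoming and outgoing waves. Any incoming numbers can occur. For generic $\Lambda_z$ with given incoming numbers, $\Pol(\Lambda_z)$ is a Mirkovi\'c--Vilonen polytope, and the outgoing numbers are given by Lusztig's transition map (Theorem \ref{thm:exchange}). The generic patterns of soliton exchange are therefore indexed by the canonical basis.

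The closest earlier work concerns rapidly decaying matrix potentials. Beals--Coifman \cite{BC} constructed the meromorphic eigenfunctions and solved the inverse problem for generic data, and Zhou \cite{Zh} treated arbitrary spectral singularities by enlarging the contour. Terng--Uhlenbeck \cite{TU1,TU2} identified the discrete scattering data with the action of rational loops. Infinite products of solitons for the KdV equation appear in \cite{GKZ}. The exchange of solitons between three waves was found by Zakharov--Manakov \cite{ZM} and Kaup \cite{Kau}, and multiple eigenvalues were studied by Shchesnovich--Yang \cite{SY}. The classification of the types of $N$-wave solitons is raised as a problem in \cite{GKKV}. Our description is in the spirit of the one Kodama--Williams \cite{KW} gave for KP solitons. The facts about Mirkovi\'c--Vilonen cycles and polytopes \cite{MV,An} that we need are taken from Kamnitzer \cite{Kam}.

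In Section \ref{sec:energy} we construct $\Pi(v)$, and in Section \ref{sec:dress} we estimate the dressing action. Section \ref{sec:inf} defines the points $\Lambda_z$. The factorization theorem is proved in Section \ref{sec:fact} and the exchange law in Section \ref{sec:exch}. Section \ref{sec:geom} returns to the geometry of \cite{DFG}. We do not parametrize the solutions without eigenvalues. The factorization theorem holds for every symmetric space of compact type, but we prove the exchange law only for groups and for symmetric spaces of maximal rank.

\section{Solutions of finite energy}\label{sec:energy}

Let $G\subset\mathrm{SL}(d,\C)$ be a simply connected semisimple group with compact real form $U=G\cap\mathrm{SU}(d)$, and put $\tau(g)=(g^*)^{-1}$. Let $\sigma$ be a holomorphic involution commuting with $\tau$, with symmetric space $U/K$ and Cartan decomposition $\mathfrak u=\mathfrak k\oplus\mathfrak p$. We choose the embedding so that $\ip XY=\tr XY$ is $\sigma$-invariant. Write $\bar g=\sigma\tau(g)$ and $\fs=i\mathfrak p$. We also allow the \textbf{untwisted case}, in which $\fs=i\mathfrak u$ and every condition involving $\sigma$ is omitted.

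Let $\fa\subset\fs$ be a maximal abelian subspace, $Z$ its centralizer in $G$, and $\g=\fz\oplus\bigoplus_\alpha\g_\alpha$ the root decomposition. We identify $\fa^*$ with $\fa$. Chambers are open, and a \textbf{panel} is the relatively open face that separates two adjacent chambers. For a chamber or panel $F$, let $P_F$ be the parabolic subgroup whose unipotent radical $N_F$ has Lie algebra $\fn_F=\bigoplus_{\alpha|_F>0}\g_\alpha$. Fix a chamber $C_+$ and a vector $\xi_0\in C_+$, and put $C_-=-C_+$. The subscript $C_\pm$ is shortened to $\pm$. The letter $c$ denotes positive constants.

\begin{defn}
A \textbf{solution} of the $U/K$-system is a continuous map $v=\sum_\alpha v_\alpha:\fa\to\fs\cap\fa^\perp$ such that for every $s\in\C$ there is a $C^1$ map $E(\cdot,s):\fa\to G$ with
\[
E^{-1}dE=s\,dx+[v,dx],\qquad E(0,s)=1 .
\]
We call $E$ the \textbf{frame}. The solution has \textbf{finite energy} if $\int_\R|v(t\xi_0)|^2dt<\infty$.
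\end{defn}

We admit continuous solutions so that we can take uniform limits. Our $s$ is $-i\lambda$ in the notation of \cite{DFG}. The frame is entire in $s$ and satisfies the reality and twisting conditions
\begin{equation}\label{eq:real}
\tau(g(-\bar s))=g(s),\qquad \overline{g(\bar s)}=g(s).
\end{equation}
For $a,b\in\fa$ put $\omega_a=[v,a]$ and
\[
q(a,b)=-\tfrac12\ip{\omega_a}{\omega_b}=\sum_{\alpha>0}\alpha(a)\alpha(b)\,|v_\alpha|^2 .
\]
The next lemma is the general form of the Manley--Rowe relations.

\begin{lem}
There is a $C^1$ map $\mu:\fa\to\fa$, unique up to a constant, such that $\ip{d\mu(a)}b=q(a,b)$.
\end{lem}

\begin{proof}
Flatness says that $(\alpha(b)\partial_a-\alpha(a)\partial_b)v_\alpha=[\omega_a,\omega_b]_\alpha$ as distributions. The right side is continuous, so the product rule applies and gives
\[
\partial_aq(b,y)-\partial_bq(a,y)=\ip{[\omega_a,\omega_b]}{\omega_y}
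=-\sum_{\alpha+\beta+\gamma=0}\alpha(a)\beta(b)\gamma(y)\ip{[v_\alpha,v_\beta]}{v_\gamma}.
\]
The last factor is alternating in the three roots, and $\alpha\wedge\beta\wedge\gamma=0$. Hence the sum vanishes and $q(\cdot,y)$ is closed.
\end{proof}

Suppose that a panel $F$ separates $C$ from $C'$. Choose $b\in F$, and $\xi\in C$ so small that $b-\xi\in C'$. The segments
\begin{equation}\label{eq:segment}
I_t=\{tb+r\xi:\ |r|\le t\}
\end{equation}
cross $F$ further and further out as $t\to\infty$.

\begin{prop}\label{prop:poly}
A solution has finite energy if and only if $\mu$ is bounded. In that case:
\begin{enumerate}
\item For each chamber $C$ the limit $\mu_C=\lim_{t\to\infty}\mu(t\xi)$ exists and is independent of $\xi\in C$. Moreover $\ip{\mu_C}y=\sup_\fa\ip\mu y$ for all $y\in\overline C$.
\item If $F$ separates $C$ from $C'$, then $\mu_C-\mu_{C'}$ is a nonnegative multiple of a root that vanishes on $F$ and is positive on $C$.
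\item If a root $\beta$ does not vanish on $F$, then $\int_{I_t}|v_\beta|^2dr\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
If $a,y\in\overline C$ then $q(a,y)\ge0$, so $\ip\mu y$ is nondecreasing in all directions of $\overline C$. Given $x\in\fa$ and $\xi\in C$, both $t\xi\pm x$ lie in $C$ for large $t$, and then
\[
\ip{\mu(-t\xi)}y\le\ip{\mu(x)}y\le\ip{\mu(t\xi)}y .
\]
Finite energy is equivalent to boundedness of $\mu$ on $\R\xi_0$. So these inequalities give the first assertion and (1). By (1), $\mu_C-\mu_{C'}$ is orthogonal to $F$ and nonnegative on $C$, which is (2). Finally $\int_{I_t}q(\xi,b)\,dr\to\ip{\mu_C-\mu_{C'}}b=0$, and $\beta(\xi)\beta(b)>0$ whenever $\beta(b)\neq0$.
\end{proof}

\begin{defn}
The \textbf{energy polytope} $\Pi(v)$ is the convex hull of the points $\mu_C$. It is defined up to translation.
\end{defn}

By (3), only the roots vanishing on $F$ contribute to $\mu_C-\mu_{C'}=\lim\int_{I_t}d\mu$. The length of this edge is thus the energy of the wave that runs to infinity along $F$. The total energy is
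\[
\mathcal E(v)=\int_\R q(\xi_0,\xi_0)(t\xi_0)\,dt=\ip{\mu_+-\mu_-}{\xi_0}.
\]
If it vanishes, then $\ip\mu{\xi_0}$ is constant and $v=0$.

\section{Rational loops and dressing}\label{sec:dress}

Let $\cL$ be the group of rational $G$-valued functions $g$ that satisfy \eqref{eq:real} and $g(\infty)=1$. They are unitary on $i\R$ and have no poles there. For $z$ in $\HH=\{\Re s>0\}$, let $\cO_z\subset\cK_z$ be the rings of holomorphic and meromorphic germs at $z$. The affine Grassmannian is $\Gr_z=G(\cK_z)/G(\cO_z)$, with base point $o$. The \textbf{height} $\hgt(f\cdot o)$ is the larger of the pole orders of $f$ and $f^{-1}$. Sets of bounded height are topologized by regarding the lattices $f\cO_z^d$ as points of a finite-dimensional Grassmannian.

A \textbf{configuration} is a family $L=(L_z)_{z\in\HH}$ with $L_z\in\Gr_z$ and, in the twisted case, $L_{\bar z}=\overline{L_z}$. It is \textbf{finite} if $L_z=o$ for all but finitely many $z$.

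\begin{lem}\label{lem:loops}
The map $g\mapsto L=(g^{-1}\cdot o)_z$ is a bijection from $\cL$ onto the finite configurations. On configurations of bounded height supported in a fixed finite set, its inverse is continuous. If $\varepsilon(g)=\sum_z\hgt(L_z)\Re z$, then
\begin{equation}\label{eq:small}
|g(s)^{\pm1}-1|\le c\,\varepsilon(g)/\Re s\qquad\text{for }\Re s>4\varepsilon(g),
\end{equation}
where $c$ depends only on $d$.
\end{lem}

\begin{proof}
First ignore the twisting. For a configuration supported at one point $z$, existence is the identification of the based algebraic loops in $U$ with the affine Grassmannian \cite[Chapter 8]{PS}, in the coordinate $(s-z)/(s+\bar z)$. If $g_1$ realizes $L_z$ in this way, then $g_1L$ has smaller support than $L$, and existence follows by induction. If $g$ and $g'$ have the same configuration, then $g'g^{-1}$ has no poles and so equals $1$. This uniqueness gives the twisted case. The loops with poles of bounded order in a fixed finite set form a compact set, on which $g\mapsto L$ is continuous and injective. This gives continuity of the inverse.

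Let $f=\prod_z\bigl(\frac{s-z}{s+\bar z}\bigr)^{\hgt(L_z)}$. Then $fg^{\pm1}$ is holomorphic on $\HH$, is unitary on $i\R$, and has determinant $f^d$. By the factorization theorem of Potapov and Uhlenbeck \cite{Po,Uh} it is a product of factors $1-\frac{2\Re z}{s+\bar z}\pi$, with $\pi$ a Hermitian projection of rank one. There are $d\hgt(L_z)$ factors for each $z$, and each is a contraction on $\HH$. Hence $|fg^{\pm1}-1|\le2d\varepsilon(g)/\Re s$ in the operator norm. In the same way $|f-1|\le2\varepsilon(g)/\Re s$, and \eqref{eq:small} follows.
\end{proof}

Let $v$ be a solution, and let $g\in\cL$ have configuration $L$. Define $g_x\in\cL$ to be the loop with configuration $E(x)^{-1}L$, and expand
\[
g_x=1+h(x)s^{-1}+h_2(x)s^{-2}+\cdots .
\]
By \eqref{eq:real}, $h$ takes values in $\fs$. Write $h=h^\fa+h^\perp$. The first assertion below is the usual dressing construction \cite{TU2}.

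\begin{prop}\label{prop:dress}
The map $\tilde E(x)=gE(x)g_x^{-1}$ is the frame of the solution $g*v=v+h^\perp$. For this solution we may take $\tilde\mu=\mu+h^\fa$. Moreover $|h|\le c\,\varepsilon(g)$ on all of $\fa$. In particular dressing preserves finite energy.
\end{prop}

\begin{proof}
By construction $\tilde E(x)$ is holomorphic on $\HH$, hence entire by \eqref{eq:real}. The loop $g_x$ is the only rational matrix function $r$ with $r(\infty)=1$ for which $rE(x)^{-1}g^{-1}$ is entire, because $rg_x^{-1}$ is then entire too. The coefficients of $g_x$ therefore solve a uniquely solvable finite linear system with $C^1$ coefficients, so they are $C^1$ in $x$.

Put $\theta=E^{-1}dE$. The entire function $\tilde\theta=\tilde E^{-1}d\tilde E$ satisfies $dg_x=g_x\theta-\tilde\theta g_x$. Expanding at $s=\infty$ gives first $\tilde\theta=s\,dx+[v+h,dx]$, and then
\[
\partial_ah=[h_2,a]+[h,\omega_a]-[h,a]h .
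\]
Pairing with $y\in\fa$, we obtain
\[
\ip{\partial_ah}y=-\ip{\omega_a}{[h,y]}-\tfrac12\ip{[h,a]}{[h,y]}=\tilde q(a,y)-q(a,y).
\]
Finally $\varepsilon(g_x)=\varepsilon(g)$, so \eqref{eq:small} bounds $h$.
\end{proof}

We always normalize $\tilde\mu$ in this way. Dressing is an action of $\cL$, and $(g'g)_x=g'_xg_x$ when $g'_x$ is formed with the frame of $g*v$.

\section{The frame at infinity}\label{sec:inf}

From now on $v$ has finite energy. Since $\mu$ is bounded, $v$ is square integrable on every regular line. We begin with a group-valued version of the theorem of Hartman and Wintner \cite{HW}.

\begin{lem}\label{lem:ray}
Let $\xi$ lie in a chamber $C$, and let $D$ be open and relatively compact in $\HH$. There is a holomorphic map $\gamma_\xi:D\to G$ such that
\begin{equation}\label{eq:ray}
E(t\xi,s)=\gamma_\xi(s)\,e^{st\xi}\,Q(t,s),\qquad Q\to1\text{ uniformly on $D$ as }t\to\infty .
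\end{equation}
For each $s$, the condition $Q(t,s)\to1$ determines the coset $\gamma_\xi(s)N_C$.
\end{lem}

\begin{proof}
Put $w(t)=[v(t\xi),\xi]\in\fz^\perp$. On a half-line $t\ge t_0$ we look for $Q=\zeta e^X$, with $\zeta\in Z$ and $X\in\fz^\perp$, such that $e^{st\xi}Q$ solves the same equation as $E(t\xi)$. With $\eta=\zeta^{-1}\zeta'$ the condition is
\[
(e^X)'e^{-X}+\eta=\Ad(e^X)(s\xi+w)-s\xi .
\]
For small $X$ this can be solved for $X'+\eta$:
\[
X'+\eta=-s[\xi,X]+w+R,\qquad R=R_0(X,s)+R_1(X)w,
\]
where $R_0=O(|X|^2)$ and $R_1=O(|X|)$ are holomorphic.

We invert $X\mapsto X'+s[\xi,X]$ by integrating from $t_0$ on $\fn_C$ and from $\infty$ on $\fn_{-C}$. The inverse maps $L^2$ to $L^2\cap C_0$, is holomorphic in $s$, and is bounded independently of $t_0$ for $s$ near $\overline D$. When $t_0$ is large, $\|w\|_{L^2(t_0,\infty)}$ is small. The contraction principle then solves the $\fz^\perp$-part of the equation, and the solution is a holomorphic function of $s$ with values in $L^2\cap C_0$. The $\fz$-part gives $\eta=R^\fz$, a holomorphic function with values in $L^1$. So $\zeta'=\zeta\eta$ has a solution with $\zeta(\infty)=1$. This proves \eqref{eq:ray}.

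The last assertion holds because $e^{-st\xi}ne^{st\xi}\to1$ exactly when $n\in N_C$.
\end{proof}

\begin{lem}\label{lem:flags}
The holomorphic map $m_C=\gamma_\xi P_C:\HH\to G/P_C$ is independent of $\xi\in C$, and $m_C(s)\to P_C$ as $s\to+\infty$. If a panel $F$ separates $C$ from $C'$, then $m_C$ and $m_{C'}$ have the same image in $G/P_F$.
\end{lem}

\begin{proof}
We treat the first and last assertions together, by allowing $F=C=C'$. Let $\xi\in C$, $\xi'\in C'$ and $b\in F$. Let $x(t)$, $t\ge0$, be a polygonal path from $0$ whose velocities lie in a compact subset of $C\cup C'$. We claim that $E(x(t),s)P_F$ converges.

Let $u$ be a unit vector in $\bigwedge^{\rm top}\fn_F$, and let $V\subset\bigwedge\g$ be the irreducible module it generates, with a $U$-invariant inner product. The line $\C u$ has stabilizer $P_F$, and it is the top eigenspace of each element of $C\cup C'$. The part of $[v,\dot x]$ belonging to roots that vanish on $F$ is skew-Hermitian and preserves $\C u$. The remaining part $B(t)$ is square integrable, because $\frac d{dt}\ip\mu b\ge c|B|^2$.

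Fix $t$. For $r\le t$ let $u+p(r)$, with $p(r)\perp u$, span the line $E(x(r))^{-1}E(x(t))\,\C u$. Then $p(t)=0$, and $p$ satisfies a Riccati equation that does not depend on $t$. While two solutions $p,\tilde p$ of this equation stay in the unit ball,
\[
-\tfrac d{dr}|p|\le-\kappa|p|+3|B|,\qquad -\tfrac d{dr}|p-\tilde p|\le(-\kappa+3|B|)\,|p-\tilde p|,
\]
where $\kappa=c\Re s$. Choose $r_0$ with $3\|B\|_{L^2(r_0,\infty)}<\sqrt{2\kappa}$. The first inequality gives
\begin{equation}\label{eq:riccati}
|p|\le3\|B\|_{L^2(r_0,\infty)}/\sqrt{2\kappa}<1\quad\text{on }[r_0,t].
\end{equation}
By the second, the values of $p(r_0)$ for two endpoints $t<t'$ differ by at most $\exp(-\kappa(t-r_0)+3\|B\|_{L^2}\sqrt{t-r_0})$. This proves the claim.

By \eqref{eq:ray}, the limits along the rays through $\xi$ and $\xi'$ are $\gamma_\xi P_F$ and $\gamma_{\xi'}P_F$. The claim applies to the path through $t_1\xi,t_2\xi',t_3\xi,\dots$ when the ratios $t_{k+1}/t_k$ are large. So the two limits agree. For large real $s$ we may take $r_0=0$, and \eqref{eq:riccati} shows that $m_C(s)\to P_C$.
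\end{proof}

The next proposition provides the eigenfunction of Beals and Coifman, and shows that it controls all chambers at once.

\begin{prop}\label{prop:gamma}
There is a unique meromorphic map $\gamma:\HH\to G$ with $\gamma N_+=\gamma_{\xi_0}N_+$ and $\gamma P_-=m_-$. It satisfies $\gamma P_C=m_C$ for every chamber $C$.
\end{prop}

\begin{proof}
The flags $m_+(s)$ and $m_-(s)$ are opposite for large real $s$, hence outside a discrete set. So $\gamma_{\xi_0}^{-1}m_-=nP_-$ for a unique meromorphic map $n$ into $N_+$. We must take $\gamma=\gamma_{\xi_0}n$, and this does not depend on the choice of $\gamma_{\xi_0}$.

It suffices to prove the last assertion for large real $s$. There we may replace $\gamma(s)$ by an element $\gamma'\in\gamma(s)Z$ close to $1$. The chamber $C$ lies on a minimal gallery $C_+=C_0,\dots,C_l=C_-$, with panels $F_1,\dots,F_l$. Put $U_k=N_{C_{k-1}}\cap N_{-C_k}$. Multiplication $U_1\times\dots\times U_l\to N_+$ is bijective, and $U_kP_{C_k}$ is open in $P_{F_k}$.

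The flags $\gamma'^{-1}m_{C_k}$ are close to the base points, and consecutive ones have the same image in $G/P_{F_k}$. By induction $\gamma'^{-1}m_{C_k}=n_1\cdots n_kP_{C_k}$, with $n_j\in U_j$ close to $1$. For $k=l$ this says that $n_1\cdots n_l\in N_+\cap P_-=\{1\}$. Hence every $n_j$ is $1$.
\end{proof}

Thus, for $\xi\in C$ and near any $z\in\HH$,
\begin{equation}\label{eq:p}
\gamma=\gamma_\xi\,p_\xi,\qquad p_\xi\in P_C(\cK_z),\qquad p_{\xi_0}\in N_+(\cK_z).
\end{equation}
In the twisted case uniqueness gives $\overline{\gamma(\bar s)}=\gamma(s)$.

\begin{defn}
Put $S_z=N_+(\cK_z)\cdot o$. The \textbf{configuration of $v$} is given by
\[
\Lambda_z(v)=\gamma^{-1}\cdot o\in S_z .
\]
We call $z$ an \textbf{eigenvalue} of $v$ if $\Lambda_z(v)\ne o$.
\end{defn}

This is the usual notion. Indeed, $\Lambda_z(v)\ne o$ exactly when $m_+(z)$ and $m_-(z)$ are not opposite, that is, when their nilradicals meet. By \eqref{eq:ray} this means that $Y'+[z\xi_0+\omega_{\xi_0},Y]=0$ has a nonzero solution on $\R\xi_0$ that decays at both ends.

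\section{The factorization theorem}\label{sec:fact}

\subsection{Dressing and eigenvalues}

For $p\in P_C(\cK_z)$ define $\deg p\in\fa$ by
\[
\ip{\deg p}y=\Res_z\tr(y\,p^{-1}dp),\qquad y\in\fa .
\]
The right side is a real combination of the orders of the determinants of the diagonal blocks of $p$. The map $\deg$ is a homomorphism that vanishes on $N_C(\cK_z)$ and on $P_C(\cO_z)$. Since $G/P_C$ is projective, each $L\in\Gr_z$ has the form $p\cdot o$. We put
\[
\nu_C(L)=\deg p,\qquad \Pol(L)=\text{the convex hull of the }\nu_C(L).
\]
By \eqref{eq:p}, $\nu_C(\Lambda_z(v))=-\deg p_\xi$.

\begin{prop}\label{prop:effect}
Let $g\in\cL$ have configuration $L$, and let $\tilde v=g*v$. For regular $\xi$, the loops $g_{t\xi}$ converge as $t\to\infty$ to a $Z$-valued loop $k_\xi\in\cL$. We have
\begin{gather}
\tilde\gamma=g\gamma k_{\xi_0}^{-1},\qquad\Lambda_z(\tilde v)=k_{\xi_0}\gamma^{-1}L_z,\label{eq:newgamma}\\
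\tilde\mu_C=\mu_C+\sum_z2\Re z\,\bigl(\nu_C(\gamma^{-1}L_z)-\nu_C(\Lambda_z(v))\bigr).\label{eq:valli}
\end{gather}
If $\gamma^{-1}L_z\in S_z$ for all $z$, then $k_{\xi_0}=1$.
\end{prop}

\begin{proof}
Let $\xi\in C$, and take $D$ to contain the support of $L$. Write $\gamma_\xi^{-1}L_z=n_z\zeta_z\cdot o$ with $n_z\in N_C(\cK_z)$ and $\zeta_z\in Z(\cK_z)$. The configuration of $g_{t\xi}$ is
\[
Q^{-1}\bigl(e^{-st\xi}n_ze^{st\xi}\bigr)\zeta_z\cdot o .
\]
The bracket has a pole of bounded order and tends to $1$ on a small circle about $z$. So the configuration tends to $(\zeta_z\cdot o)_z$, and $g_{t\xi}$ tends to the corresponding loop $k_\xi$ by Lemma \ref{lem:loops}. The limit configuration is fixed by $\exp(i\fa)$. By uniqueness $k_\xi$ commutes with this torus, so it takes values in $Z$. If $\gamma^{-1}L_z\in S_z$ and $\xi=\xi_0$, we can take $\zeta_z=1$. This proves the last assertion.

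Away from the poles of $g$,
\begin{equation}\label{eq:newray}
\tilde E(t\xi)=\bigl(g\gamma_\xi k_\xi^{-1}\bigr)\,e^{st\xi}\,\bigl(k_\xi Qg_{t\xi}^{-1}\bigr),
\end{equation}
and the last factor tends to $1$. Taking $\xi=\pm\xi_0$ and using the uniqueness in Lemma \ref{lem:ray} and Proposition \ref{prop:gamma}, we get \eqref{eq:newgamma}.

The form $\tr(y\,k_\xi^{-1}dk_\xi)$ is a combination of logarithmic derivatives of determinants. By \eqref{eq:real} it equals
\[
\sum_z\ip{\deg\zeta_z}y\Bigl(\frac1{s+\bar z}-\frac1{s-z}\Bigr)ds .
\]
Comparing coefficients of $s^{-2}$ gives $\lim h^\fa(t\xi)=\sum_z2\Re z\,\deg\zeta_z$. By \eqref{eq:p}, $\nu_C(\gamma^{-1}L_z)=\deg\zeta_z-\deg p_\xi$. Now \eqref{eq:valli} follows from Proposition \ref{prop:dress}.
\end{proof}

Apply \eqref{eq:valli} to $v=0$, for which $\gamma=1$, and to a configuration supported at $z$ (at $z$ and $\bar z$ in the twisted case). We find that $\Pol(L_z)$ is a positive multiple of an energy polytope. So the $\nu_C(L_z)$ satisfy Proposition \ref{prop:poly}(2), and $\nu_C(L_z)$ maximizes $\ip\cdot y$ on $\Pol(L_z)$ for $y\in C$. For $\Lambda\in S_z$ we have $\nu_+(\Lambda)=0$, and we put
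\[
\|\Lambda\|=-\ip{\nu_-(\Lambda)}{\xi_0}.
\]
If $\Lambda$ belongs to a configuration, then $-\nu_-(\Lambda)$ is a nonnegative combination of positive roots, so $|\nu_-(\Lambda)|\le c\|\Lambda\|$.

\begin{lem}\label{lem:height}
For such $\Lambda$ we have $\hgt(\Lambda)\le c\|\Lambda\|$, with $c$ independent of $z$ and $\Lambda$.
\end{lem}

\begin{proof}
Write $\Lambda=n\cdot o=p\cdot o$ with $n\in N_+(\cK_z)$ and $p\in P_-(\cK_z)$. Let $u$ span $\bigwedge^{\rm top}\fn_-$, on which $P_-$ acts by a character $\chi$. Its differential is $\tr(y\,\cdot)$ for some $y\in\fa$. (In the twisted case this holds because $\fz\cap\mathfrak k$ acts on a real form of $\fn_-$ by skew-symmetric maps.) So the order of $\chi(p)$ is $\ip{\nu_-(\Lambda)}y$. Since $n^{-1}p\in G(\cO_z)$, the vector $n^{-1}u$ has a pole of order at most $c\|\Lambda\|$.

Orbits of unipotent groups in affine space are closed, and $u$ has trivial stabilizer in $N_+$. Hence the orbit map is a closed embedding of $N_+$. The entries of $n^{\pm1}$ are therefore fixed polynomials in the coordinates of $n^{-1}u$.
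\end{proof}

Now let $\Lambda'$ be a configuration with $\Lambda'_z\in S_z$ that differs from $\Lambda(v)$ only on a finite set $T$. Then $\gamma\Lambda'$ is a finite configuration. Let $g$ be the corresponding loop. We call $g*v$ the \textbf{modification} of $v$ with configuration $\Lambda'$. By Proposition \ref{prop:effect},
\begin{equation}\label{eq:mod}
\tilde\gamma=g\gamma,\quad\Lambda(g*v)=\Lambda',\quad
\tilde\mu_C=\mu_C+\sum_{z\in T}2\Re z\,\bigl(\nu_C(\Lambda'_z)-\nu_C(\Lambda_z(v))\bigr).
\end{equation}
The first formula shows that a modification of a modification is the modification of $v$ with the final configuration. By \eqref{eq:p} and Lemma \ref{lem:height},
\begin{equation}\label{eq:cost}
\varepsilon(g)\le c\sum_{z\in T}\Re z\,\bigl(\|\Lambda_z(v)\|+\|\Lambda'_z\|\bigr).
\end{equation}
The constant does not depend on $v$, and this is what makes infinite products converge.

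\subsection{Infinite products}

Let $\cM$ be the set of solutions of finite energy and $\cM_0$ the subset of those without eigenvalues. Let $\cB$ be the set of configurations $\Lambda$ with
\[
\Lambda_z\in S_z\ \text{ for all }z,\qquad\sum_z\Re z\,\|\Lambda_z\|<\infty .
\]
By Lemma \ref{lem:height} the support of such a $\Lambda$ is finite in each half-plane $\Re s>\delta>0$. Finite sets $T\subset\HH$ are taken to be invariant under conjugation in the twisted case. Given $v\in\cM$ and $\Lambda'\in\cB$, let $v_T$ be the modification of $v$ whose configuration is $\Lambda'$ on $T$ and $\Lambda(v)$ elsewhere.

\begin{thm}\label{thm:main}
Let $U/K$ be any symmetric space of compact type, or consider the untwisted system of any compact semisimple group.
\begin{enumerate}
\item For every $v\in\cM$ the configuration $\Lambda(v)$ lies in $\cB$.
\item Let $v\in\cM$ and $\Lambda'\in\cB$. As $T$ increases, $v_T$ converges uniformly on $\fa$, and in $L^2(\R\xi_0)$, to a solution $v[\Lambda']\in\cM$ with configuration $\Lambda'$.
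\item The map $\cM_0\times\cB\to\cM$, $(v_0,\Lambda)\mapsto v_0[\Lambda]$, is a bijection. Its inverse is $v\mapsto(v[o],\Lambda(v))$.
\item If $v=v_0[\Lambda]$, then
\[
\Pi(v)=\Pi(v_0)+\sum_z2\Re z\,\Pol(\Lambda_z).
\]
\end{enumerate}
\end{thm}

\begin{proof}
For (1), remove the eigenvalues in $T$ by a modification. By \eqref{eq:mod} the result has energy $\mathcal E(v)-\sum_{z\in T}2\Re z\,\|\Lambda_z(v)\|$. This is nonnegative for every $T$.

For (2), put
\[
\epsilon_T=\sum_{z\notin T}\Re z\,\bigl(\|\Lambda_z(v)\|+\|\Lambda'_z\|\bigr),
\]
which tends to $0$. If $T\subset T'$, then $v_{T'}=g^{TT'}*v_T$ with $\varepsilon(g^{TT'})\le c\,\epsilon_T$, by \eqref{eq:cost}. By Proposition \ref{prop:dress}, the solutions $v_T$ and their maps $\mu_T$ converge uniformly. The frames then converge locally uniformly on $\fa\times\C$, together with their differentials. So the limit $v'$ is a solution, and its map $\mu'=\lim\mu_T$ is bounded. Moreover $\mathcal E(v_T)\to\mathcal E(v')$, which together with pointwise convergence gives convergence in $L^2(\R\xi_0)$.

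We must check that no eigenvalue is lost or created in the limit. Fix $\delta>0$. Choose $T$ so large that it contains all points of both supports with $\Re z>\delta$, and that $4\varepsilon(g^{TT'})\le\delta$ for all $T'\supset T$. We have $g^{TT''}_x=g^{T'T''}_xg^{TT'}_x$. By \eqref{eq:small}, the maps $g_x^{TT'}(s)$ and their inverses therefore converge as $T'$ increases, uniformly for $x\in\fa$ and $\Re s>\delta$. Call the limit $f_x(s)$. It is holomorphic in $s$ with values in $G$, and $E'(x)=f_0E_T(x)f_x^{-1}$.

Each $g^{TT'}_{t\xi_0}$ tends to $1$ as $t\to+\infty$ and to a $Z$-valued map as $t\to-\infty$. Since the convergence is uniform in $x$, the same holds for $f_{t\xi_0}$. The computation \eqref{eq:newray} now gives
\begin{equation}\label{eq:limit}
\gamma'=f_0\,\gamma_T\qquad\text{on }\Re s>\delta .
\end{equation}
So $\Lambda_z(v')=\Lambda_z(v_T)=\Lambda'_z$ for $\Re z>\delta$. As $\delta$ is arbitrary, (2) is proved.

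For (3) it suffices to show that $v'[\Lambda(v)]=v$. Fix a finite set $T_0$, and take $\delta$ smaller than the real parts of its points. Let $w_{T'}$ and $w'$ be the modifications of $v_{T'}$ and $v'$ that restore $\Lambda(v)$ on $T_0$. They are obtained by dressing with the loops whose configurations on $T_0$ are $g^{TT'}\gamma_T\Lambda_z(v)$ and $\gamma'\Lambda_z(v)$. By \eqref{eq:limit} the former converge to the latter, and their heights are bounded. The frames converge too, so $w_{T'}\to w'$ pointwise by Lemma \ref{lem:loops}.

On the other hand, $w_{T'}$ is a modification of $v$ at points outside $T_0$, so $|w_{T'}-v|\le c\,\epsilon_{T_0}$. Hence $|w'-v|\le c\,\epsilon_{T_0}$. Letting $T_0$ increase gives $v'[\Lambda(v)]=v$.

Finally, \eqref{eq:mod} and the uniform convergence of the $\mu_T$ give
\[
\mu_C(v)=\mu_C(v_0)+\sum_z2\Re z\,\nu_C(\Lambda_z).
\]
So the two sides of (4) have the same support function on every chamber.
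\end{proof}

\begin{cor}\label{cor:bound}
The polytope $\Pi(v[o])$ is invariant under the dressing action, up to translation. Every $v\in\cM$ satisfies
\[
\mathcal E(v)\ge\sum_z2\Re z\,\|\Lambda_z(v)\|,
\]
with equality exactly when $v[o]=0$. The orbit $\cL*0$ consists of the solutions that attain equality and have finitely many eigenvalues.
\end{cor}

\begin{proof}
By \eqref{eq:newgamma}, the difference $\nu_C(\Lambda_z(\tilde v))-\nu_C(\gamma^{-1}L_z)$ is independent of $C$, and it vanishes outside the support of $L$. So the first claim follows from \eqref{eq:valli} and the last formula of the preceding proof. The two sides of the inequality differ by $\mathcal E(v[o])$.

If $v=g*0$, then $\Pi(v[o])$ is a point, so $v[o]=0$. Also $\Lambda(v)$ is finite by \eqref{eq:newgamma}. The converse follows from Theorem \ref{thm:main}(3).
\end{proof}

\section{The exchange of solitons}\label{sec:exch}

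In this section $\fa\otimes\C$ is a Cartan subalgebra of $\g$. This is so in the untwisted case and for the symmetric spaces of maximal rank, such as $\mathrm{SU}(n)/\mathrm{SO}(n)$, $\mathrm{Sp}(n)/\mathrm U(n)$ and $\mathrm G_2/\mathrm{SO}(4)$. The $\nu_C$ now lie in the coroot lattice. Let $F$ separate $C$ from $C'$, and let $\alpha$ be the root that vanishes on $F$ and is positive on $C$. Then
\[
\nu_C(\Lambda_z(v))-\nu_{C'}(\Lambda_z(v))=n_F(z)\,\alpha^\vee,\qquad n_F(z)\in\N=\{0,1,2,\dots\}.
\]

\subsection{Counting the solitons in a wave}

Restrict $v$ to the segment $I_t$ of \eqref{eq:segment} and keep only the components $v_{\pm\alpha}$. In the copy of $\mathfrak{sl}_2$ belonging to $\alpha$ we obtain the Zakharov--Shabat system
\[
\Psi'=\Psi\bigl(\tfrac12s\,\alpha(\xi)\,\alpha^\vee+[v_\alpha+v_{-\alpha},\xi]\bigr),\qquad\Psi(-t)=1 .
\]
Put $a_t(s)=e^{-st\alpha(\xi)}\Psi_{11}(t)$. The zeros of $a_t$ in $\HH$ are the eigenvalues of this system, with the potential extended by zero. They are, by the usual definition, the solitons contained in the wave $v_\alpha|_{I_t}$.

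\begin{prop}\label{prop:count}
As $t\to\infty$, the functions $a_t$ converge locally uniformly on $\HH$ to a holomorphic function whose order at each $z$ is $n_F(z)$. In particular exactly $n_F(z)$ zeros of $a_t$, counted with multiplicity, converge to $z$.
\end{prop}

\begin{proof}
Let $\chi$ be half the sum of the roots positive on $C$, so that $\chi(\alpha^\vee)=1$. Let $V$ be the irreducible module with highest weight $\chi$ and unit highest vector $u$. The top eigenspace $V_0$ of $b\in F$ is the standard module of the above $\mathfrak{sl}_2$. For $r\le r'$ consider the operator
\[
M(r,r')=e^{-s\chi(\xi)(r'-r)}E(tb+r\xi)^{-1}E(tb+r'\xi)
\]
on $V$. Let $M_0(r,r')$ be the corresponding propagator when only $v_{\pm\alpha}$ are kept. Both are contractions, and $a_t=(M_0(-t,t)u,u)$. The operator $M_0(r,r')$ preserves $V_0$ and $V_0^\perp$. On $V_0^\perp$ its norm is at most $e^{-\kappa(r'-r)}$, where $\kappa=c\Re s$.

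The omitted part $B$ of $[v,\xi]$ maps $V_0$ into $V_0^\perp$. Apply Duhamel's formula twice. The term of first order in $B$ has vanishing $(u,u)$-entry, and so
\[
|(M(-t,t)u,u)-a_t|\le\iint_{r<r'}|B(r)|\,e^{-\kappa(r'-r)}|B(r')|\,dr\,dr'\le\kappa^{-1}\|B\|^2_{L^2(I_t)} .
\]
This tends to $0$ by Proposition \ref{prop:poly}(3).

The endpoints of $I_t$ lie on the rays through $b\pm\xi$. By \eqref{eq:ray},
\[
M(-t,t)=Q_-^{-1}\Bigl(e^{-2st\chi(\xi)}e^{-st(b-\xi)}\gamma_{b-\xi}^{-1}\gamma_{b+\xi}\,e^{st(b+\xi)}\Bigr)Q_+,\qquad Q_\pm\to1 .
\]
The bracket is bounded because $M$ is, and its $(u,u)$-entry does not depend on $t$. Using \eqref{eq:p}, we conclude that
\[
a_t\to(\gamma_{b-\xi}^{-1}\gamma_{b+\xi}u,u)=(p_{b-\xi}\,p_{b+\xi}^{-1}u,u)=\chi(p_{b-\xi})/\chi(p_{b+\xi}),
\]
where $\chi$ is read as a character of the two Borel subgroups. The order of the limit at $z$ is $\chi(\nu_C-\nu_{C'})=n_F(z)$. The last assertion is Hurwitz's theorem.
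\end{proof}

\subsection{The exchange law}

Restrict a solution to a generic plane $(x,t)\mapsto x\xi_0+t\eta$. It then satisfies the $N$-wave equation
\[
[\xi_0,v_t]-[\eta,v_x]+[[\xi_0,v],[\eta,v]]=0 .
\]
Each of the half-planes $t<0$ and $t>0$ runs through a minimal gallery from $C_+$ to $C_-$. The panels of the first carry the incoming waves, and those of the second the outgoing waves.

Minimal galleries correspond to reduced words for the longest element of the Weyl group. For such a word $\bi$, with panels $F_1,\dots,F_l$, put
\[
\bn^\bi(z)=(n_{F_1}(z),\dots,n_{F_l}(z))\in\N^l .
\]
For $\bn\in\N^l$ let $A_z^\bi(\bn)\subset S_z$ be the set of points whose polytope has the edge lengths $\bn$ along this gallery. Each reduced word also gives a parametrization by $\N^l$ of Lusztig's canonical basis for the Langlands dual group \cite{Lu}. The change of parameters from $\bi$ to $\bj$ is a piecewise linear bijection $R_\bi^\bj:\N^l\to\N^l$.

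We use the following results of Kamnitzer \cite[Sections 2, 4 and 5, and Theorem 7.2]{Kam}.
\begin{enumerate}
\item[(a)] The set $A_z^\bi(\bn)$ is nonempty and irreducible, and its closure is a Mirkovi\'c--Vilonen cycle. It is the image, under a map defined over $\R$, of the $l$-tuples of Laurent series with valuations $\bn$.
\item[(b)] On a Zariski dense open subset of $A_z^\bi(\bn)$, the polytope $\Pol(\Lambda)$ equals the moment polytope $\mathrm{MV}^\bi(\bn)$ of this cycle. At all other points it is contained in $\mathrm{MV}^\bi(\bn)$.
\item[(c)] The edge lengths of $\mathrm{MV}^\bi(\bn)$ along $\bj$ are $R_\bi^\bj(\bn)$.
\end{enumerate}
Kamnitzer uses the quotient $G(\cO)\backslash G(\cK)$, so his polytopes are the negatives of ours. As he explains in his Section 2.1, the formulae needed for factors of type $\mathrm G_2$ are supplied by \cite{BZ}.

\begin{thm}\label{thm:exchange}
Fix a reduced word $\bi$. Let $\bn:\HH\to\N^l$ be a function, with $\bn(\bar z)=\bn(z)$ in the twisted case.
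\begin{enumerate}
\item There is a solution of finite energy with incoming soliton numbers $\bn^\bi=\bn$ if and only if $\sum_z\Re z\,|\bn(z)|<\infty$. These solutions are exactly the $v_0[\Lambda]$, where $v_0\in\cM_0$ is arbitrary and $\Lambda$ is any configuration with $\Lambda_z\in A_z^\bi(\bn(z))$ for all $z$.
\item For each of them, the soliton numbers $n_F(z)$ of all the waves are the edge lengths of a polytope contained in $\mathrm{MV}^\bi(\bn(z))$. They do not depend on $v_0$ or on the points $\Lambda_{z'}$ with $z'\ne z,\bar z$.
\item For $\Lambda_z$ outside a proper Zariski closed subset of $A_z^\bi(\bn(z))$, the soliton numbers along every other reduced word $\bj$ are
\[
\bn^\bj(z)=R_\bi^\bj\bigl(\bn(z)\bigr).
\]
In the twisted case with $z$ real, this closed subset does not contain all the real points.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:count} the soliton numbers at $z$ are the edge lengths of $\Pol(\Lambda_z(v))$. Let $\beta_k$ be the positive root vanishing on $F_k$. On $A_z^\bi(\bn)$ we have $\|\Lambda\|=\sum_kn_k\ip{\beta_k^\vee}{\xi_0}$, which is comparable to $|\bn|$. So (1) follows from Theorem \ref{thm:main} and (a). Here we use that the real points of $A_z^\bi(\bn)$ are Zariski dense, by the parametrization in (a). This also gives the last sentence of (3). The rest of (2) and (3) follows from (b) and (c).
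\end{proof}

\begin{exam}
For $U=\mathrm{SU}(3)$ let $(n_1,n_2,n_3)$ be the incoming numbers in the waves $\alpha_1$, $\alpha_1+\alpha_2$, $\alpha_2$. With $k=\min(n_1,n_3)$, the generic outgoing numbers in the same three waves are
\[
(n_1+n_2-k,\ k,\ n_3+n_2-k).
\]
Every soliton of the middle wave decays into a pair, and as many incoming pairs as possible fuse. The cases $(0,1,0)$ and $(1,0,1)$ are the decay and fusion of \cite{ZM,Kau}.
\end{exam}

\section{A geometric application: the $\mathrm G_2/\mathrm{SO}(4)$-system}\label{sec:geom}

In \cite{DFG} the twisted rational loop groups of $\mathrm G_2/\mathrm{SO}(4)$, of the real Grassmannians and of $\mathrm{SO}(2m)/\mathrm U(m)$ are generated by explicit loops, whose dressing action is given by closed formulae. Each modification in Section \ref{sec:fact} is a rational dressing. Theorem \ref{thm:main} therefore has the following consequence.

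\begin{cor}
For these symmetric spaces, every solution $v$ of finite energy is a uniform limit of solutions obtained from $v[o]\in\cM_0$ by finitely many dressings with the generators of \cite{DFG} and their inverses. No limit is needed if $v$ has finitely many eigenvalues.
\end{cor}

This applies to the $\mathrm G_2/\mathrm{SO}(4)$-abelian surfaces in $\R^7$ of \cite[Section 7]{DFG} whose adapted coordinates range over the whole plane. The $\g_2$-part of the connection of such a surface is a solution in our sense. It has finite energy when the six functions $p_i,q_i$ of that section are square integrable on a regular line. In that case Theorems \ref{thm:main} and \ref{thm:exchange} both apply, and $\Pi(v)$ is a polygon with at most twelve sides.

\begin{exam}
Dress the vacuum by the simple element of \cite{DFG} that belongs to a complex coassociative plane, with $z$ real and with the plane chosen so that the loop is twisted. Its configuration is a real point of the orbit $G\,(s-z)^{\theta^\vee}\cdot o$, where $\theta$ is a long root. This orbit is a flag manifold. For a generic plane the point lies in the open $N_C$-orbit for every $C$, so $\nu_C$ is the short coroot in $\overline C$.

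The polytope is therefore a translate of the hexagon spanned by the short coroots. By Proposition \ref{prop:count}, one soliton runs along each of the six panels on which a long root vanishes, and none along the other six.
\end{exam}

\end{document}
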